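\documentclass[prd,11pt,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\pa{\partial}
\def\eps{\varepsilon}
\def\Ocal{{\cal O}}
\def\Ecal{{\cal E}}

\begin{document}

\title{Late-time tails of a self-gravitating massless scalar field:
The nonlinear asymptotics and all decay exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bizo\'n, Chmaj and Rostworowski, and then Szpak, found a $t^{-(3l+3)}$ tail in the third-order perturbation of a spherically symmetric self-gravitating massless scalar field in $d=2l+3$ space dimensions. We prove this law for the full nonlinear solution in every odd $d\ge3$, uniformly from the centre to null infinity and with an exact amplitude. It holds unconditionally for small data, and for every large solution which disperses at some polynomial rate. We also show that the possible exponents of a power-law tail are precisely the integers $p\ge 3l+3$. Each of them is attained by arbitrarily small, smooth, compactly supported data. For $d=3$ and $5$, every nonzero profile produces a power law at small amplitude.
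\end{abstract}

\maketitle

It goes back to Christodoulou \cite{Chr} that a small, spherically symmetric, self-gravitating massless scalar field in 3+1 dimensions decays at least like $t^{-3}$. Luk and Oh \cite{LO15} extended this bound to large dispersive solutions and proved it sharp, using the integral of the Bondi mass times the radiation field. Gautam \cite{Gautam} obtained the precise tail outside black holes. In general odd dimensions the strongest result is that of Luk and Oh \cite{LO24}. For a wave equation whose coefficients have prescribed asymptotics, and a solution assumed to obey weak decay bounds, they show that the first nonvanishing final value of the higher radiation fields fixes the tail. They also announce the rate $t^{-3(d-1)/2}$ for linear waves on dynamical black holes (see \cite{GK} for another method). Less is known about solutions whose leading coefficient vanishes. There is numerical evidence for them in semilinear equations \cite{ZBN}, while Luk, Oh and Yu \cite{LOY} excluded anomalously fast decay for a quasilinear equation violating the null condition. Our aim is to treat the coupled Einstein--scalar system in all odd dimensions, including these exceptional solutions.

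Bizo\'n, Chmaj and Rostworowski \cite{BCR} (BCR below) study $R_{\mu\nu}=8\pi\pa_\mu\phi\,\pa_\nu\phi$ in spherical symmetry, with smooth compactly supported Cauchy data $(\phi,\dot\phi)_{t=0}=(\eps f_0,\eps f_1)$, $\eps>0$. We write
\[
 d=2l+3=2k+1,\qquad \kappa=4\pi/k .
\]
The free wave $\phi_1$ with data $(f_0,f_1)$ is generated by a \textit{profile} $a\in C_c^\infty(\mathbb R)$, and every such $a$ occurs. Where $t+r$ lies beyond the support of $a$, (13)--(14) of BCR give, with $u=t-r$,
\begin{equation}\label{phi1}
 \phi_1=\sum_{i=0}^{l}\frac{(l+i)!}{2^i\,i!\,(l-i)!}\,\frac{a^{(l-i)}(u)}{r^{k+i}} .
\end{equation}
For the third-order term of the formal series in $\eps$ they find $\phi_3\sim\Gamma_l\,t^{-3k}$, where
\begin{equation}\label{Gl}
 \Gamma_l[a]=(-1)^{l+1}2^{3l+5}\pi\int F\,a^{(l)}du,\qquad F(u)=\int_u^\infty \big(a^{(k)}\big)^2 .
\end{equation}
On numerical evidence they claim that $\eps^3\Gamma_l$ is the true amplitude up to $\Ocal(\eps^5)$. Szpak \cite{Szpak} traced the rate to a cancellation in the source of $\phi_3$ and supported the calculation by estimates, which lose $l$ powers of $t$. Neither paper controls the higher orders.

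We work in Bondi coordinates,
\[
 ds^2=-g\bar g\,du^2-2g\,du\,dr+r^2d\Omega^2_{d-1},\qquad u\ge1,\ r\ge0,
\]
with $g\to1$ as $r\to\infty$, and put
\begin{equation}\label{hdef}
 v=u+2r,\qquad \theta=r\pa_r,\qquad P(\theta)=\prod_{j=k}^{2k-1}\Big(1+\frac\theta j\Big),\qquad h=P(\theta)\phi .
\end{equation}
A smooth solution with a regular centre will be called \textit{dispersive} if $\phi(1,\cdot)$ has compact support, $h\to0$ as $r\to\infty$, and
\begin{equation}\label{disp}
 |\pa_r h|\le E\,v^{-1-\delta}
\end{equation}
for some $E<\infty$ and $0<\delta<\frac12$. Here $E$ may be arbitrarily large and $\delta$ arbitrarily small. The tails will be multiples of the positive functions
\begin{equation}\label{Pi}
 \Pi_p(u,r)=\frac1{{\rm B}(k,k)}\int_0^1\frac{s^{k-1}(1-s)^{k-1}}{(u+2sr)^p}\,ds,\qquad p>k,
\end{equation}
where B is the Beta function. They are bounded above and below by constant multiples of $u^{k-p}v^{-k}$. Also $\Pi_p\sim u^{-p}$ at fixed $r$, and $r^k\Pi_p\to2^{-k}u^{k-p}\,{\rm B}(k,p-k)/{\rm B}(k,k)$ at null infinity.

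\begin{theorem}\label{T1}
Let $d\ge3$ be odd.

(a) Every dispersive solution has a radiation field $\Phi(u)=\lim_{r\to\infty} r^k\phi$ and a Bondi mass $M(u)=\lim_{r\to\infty} r^{2k-1}(1-\bar g)$, and uniformly in $r\ge0$
\begin{equation}\label{main}
 \phi=\big[C_{3k}+\Ocal(u^{-1})\big]\,\Pi_{3k},\qquad
 C_{3k}=(-1)^k\,k\,2^{3k-1}\int_1^\infty M\Phi\,du .
\end{equation}

(b) For every profile and all small $\eps$ the solution is global to the future and dispersive, and $C_{3k}=\eps^3\Gamma_l+\Ocal(\eps^5)$.
\end{theorem}

\begin{theorem}\label{T2}
Let $d\ge3$ be odd.

(a) For a dispersive solution, either $v^k\phi=\Ocal(u^{-n})$ for all $n$, or there are an integer $p\ge3k$ and a constant $C_p\ne0$ such that, uniformly in $r\ge0$,
\begin{equation}\label{power}
 \phi=\big[C_p+\Ocal(u^{-1})\big]\,\Pi_p .
\end{equation}

(b) Every integer $p\ge3k$ occurs in \eqref{power}, with $C_p\neq0$, for arbitrarily small, smooth, compactly supported Cauchy data.

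(c) Let $d=3$ or $5$ and $a\not\equiv0$. For all sufficiently small $\eps$, \eqref{power} holds with $C_p\ne0$ and with $p$ bounded independently of $\eps$.
\end{theorem}

Theorem \ref{T1} proves the claim of BCR at timelike and at null infinity. Theorem \ref{T2}(a) is the counterpart, for the coupled system, of the principle of \cite{LO24}. To our knowledge, statements like (b) and (c) were not known even for $d=3$. We do not treat collapsing solutions.

In Section \ref{sec:asym} we rewrite the wave equation so that the cancellation is exact, and derive both theorems from three estimates. These estimates are proved in Section \ref{sec:est}.

\section{Analysis of the asymptotics}\label{sec:asym}

The $rr$ and angular Einstein equations and the wave equation read
\begin{gather}
 \theta g=\kappa g\,(\theta\phi)^2,\qquad (\theta+2k-1)\bar g=(2k-1)g,\label{metric}\\
 2(\theta+k)\,\pa_u\phi=\frac1r\,(\theta+2k-1)(\bar g\,\theta\phi).\label{wave}
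\end{gather}
As in \cite{Chr}, the other Einstein equations follow from the Bianchi identities and regularity at the centre. The derivative along ingoing light rays is $D=\pa_u-\frac12\bar g\,\pa_r$.

\subsection{3+1 dimensions}

For $k=1$ we have $h=\pa_r(r\phi)$, and \eqref{wave} is Christodoulou's equation
\[
 Dh=\frac1{2r}\,\theta\bar g\;\theta\phi .
\]
It displays the mechanism. Far out, the source is $-M\Phi/(2r^3)$ to leading order. A late ray crosses the outgoing radiation at $r\approx v/2$ and carries the value $h\approx-4v^{-3}\int M\Phi\,du$ to the centre. Averaging $v^{-3}$ over $r$ gives $\Pi_3=t/(t^2-r^2)^2$ with $t=u+r$, which is the shape found by BCR. The next subsection makes this precise for all $k\geq1$.

\subsection{Higher dimensions}

In flat space $h$ is constant along ingoing rays. This is the classical identity behind the Newman--Penrose constants \cite{NP}, and it has a simple nonlinear version. Apply $\prod_{j=k+1}^{2k-1}(\theta+j)$ to \eqref{wave} and use $\theta\circ r^{-1}=r^{-1}(\theta-1)$. The result is
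\[
 2\,\pa_uh=\frac1r\,P(\theta)(\bar g\,\theta\phi).
\]
It is equivalent to \eqref{wave}, since $\theta+j$ is injective on functions bounded near $r=0$. By the Leibniz rule,
\begin{equation}\label{transport}
 Dh=S,\qquad S:=\frac1{2r}\,[P(\theta),\bar g]\,\theta\phi=\frac1r\sum_{i,j=1}^kc_{ij}\,\theta^j\bar g\;\theta^i\phi
\end{equation}
with constants $c_{ij}$. The field is recovered from $h$ by
\begin{equation}\label{poisson}
 \phi(u,r)=\frac1{{\rm B}(k,k)}\int_0^1s^{k-1}(1-s)^{k-1}\,h(u,sr)\,ds,
\end{equation}
as one checks on the powers $h=r^n$, using ${\rm B}(k+n,k)/{\rm B}(k,k)=1/P(n)$. The source $S$ is cubic and is controlled by $h$ without loss of derivatives. The kernel in \eqref{poisson} is positive, so taking absolute values costs no decay. This removes the loss met in \cite{Szpak}.

From now on the constants in $\lesssim$ and $\Ocal$ depend only on $k$, $\delta$, $p$, the support of $\phi(1,\cdot)$, an upper bound for $E$, and the constants in the hypotheses.

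\begin{proposition}\label{P1}
Every dispersive solution satisfies $|h|\lesssim Ev^{-3k}$. For $0\le i\le k$, fixed $u$ and $r\to\infty$,
\begin{equation}\label{lead}
 r^k\theta^i\phi\to(-k)^i\Phi,\qquad r^{2k-1}\theta^i(\bar g-1)\to-(1-2k)^iM,
\end{equation}
where
\begin{equation}\label{MPhi}
 \Phi=\frac1{{\rm B}(k,k)}\int_0^\infty r^{k-1}h\,dr,\qquad M=\kappa\int_0^\infty g\,r^{2k-2}(\theta\phi)^2dr .
\end{equation}
\end{proposition}

\begin{proposition}\label{P2}
Let $p\ge3k$ be an integer and suppose that a dispersive solution satisfies
\begin{equation}\label{Hp}
 |h|\lesssim E\,u^{3k-p}v^{-3k}.
\end{equation}
Then there are $C_p=\Ocal(E^3)$ and $v_0\lesssim1$ such that
\begin{equation}\label{Hp1}
 |h-C_pv^{-p}|\lesssim E^3u^{3k-p-1}v^{-3k}\qquad\text{for } v\ge v_0 .
\end{equation}
For $p=3k$ the constant is $C_{3k}=\int_1^\infty\lim_{r\to\infty}(v^{3k}S)\,du$.
\end{proposition}

Inserting \eqref{Hp1} into \eqref{poisson} we obtain, for $u\ge v_0$,
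\[
 |\phi-C_p\Pi_p|\lesssim E^3u^{3k-p-1}\,\Pi_{3k}\lesssim E^3u^{-1}\,\Pi_p .
\]
By Proposition \ref{P1}, \eqref{Hp} holds for $p=3k$. If $C_p=0$, then \eqref{Hp1} gives \eqref{Hp} with $p+1$ in place of $p$. Thus $C_p$ is defined whenever all its predecessors vanish, and Theorem \ref{T2}(a) follows.

By \eqref{lead}, the leading term of $S$ can be computed by substituting $\phi=\Phi r^{-k}$ and $\bar g=1-Mr^{1-2k}$ into \eqref{transport}. Since $P(-k)=0$ and $P(1-3k)=(-1)^k$, we get $r^{3k}S\to\frac12(-1)^kkM\Phi$. This proves Theorem \ref{T1}(a).

\subsection{Small data}

\begin{proposition}\label{P3}
Let the profile range over a compact subset of a finite-dimensional space. For small $\eps$ the solution is global to the future of a suitable outgoing cone $u=1$. It is dispersive with $E\lesssim\eps$, with a fixed $\delta$ and a fixed bound on the support. The function $h$ is odd and continuous in the profile, and
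\begin{equation}\label{approx}
 |h-\eps h_1|\lesssim\eps^3v^{-3k},\qquad h_1=P(\theta)\phi_1 .
\end{equation}
\end{proposition}

Here time has been translated so that $a$ is supported in $u>1$. From \eqref{approx}, \eqref{MPhi} and the bounds \eqref{avg}, \eqref{b2} below we get
\[
 \Phi=\eps a^{(l)}+\Ocal(\eps^3u^{-2k}),\qquad M=\eps^2M_2+\Ocal(\eps^4),\qquad
 M_2=\kappa\int_0^\infty r^{2k}(\pa_r\phi_1)^2dr=2\kappa F .
\]
The last equality says that the energy of $\phi_1$ on the cone equals the energy radiated afterwards. Substitution into \eqref{main} gives $C_{3k}=\eps^3\Gamma_l+\Ocal(\eps^5)$, which is Theorem \ref{T1}(b).

For the exceptional solutions we need the whole third-order tail. By \eqref{approx} and \eqref{metric}, $\eps^{-2}(\bar g-1)$ has a limit $\bar g_2$ as $\eps\to0$. Likewise $\eps^{-3}S$ tends to $S_3=\frac1{2r}[P(\theta),\bar g_2]\theta\phi_1$, boundedly and locally uniformly in $r>0$. In the region where \eqref{phi1} holds, $h_1=0$ and $(\theta\phi_1)^2=\sum_{n\ge2k}q_n(u)r^{-n}$ is a finite sum. There \eqref{metric} yields
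\begin{equation}\label{g2}
 \bar g_2=-\frac{M_2}{r^{2k-1}}+\kappa\sum_n\frac{2k-1}{n(n-2k+1)}\,\frac{q_n}{r^n}.
\end{equation}
Write $\bar g_2\,\theta\phi_1=\sum_{n\ge3k-1}c_n(u)r^{-n}$. The $c_n$ are smooth and supported in the support of $a$, and $S_3=\frac12\sum_nP(-n)c_nr^{-n-1}$.

Fix a large $\tau$. The ray reaching the centre at $u=\tau$ starts with $h=0$, and it tends to the line $r=(\tau-u)/2$ as $\eps\to0$. Integrating \eqref{transport} along it, passing to the limit and integrating by parts, we find
\begin{equation}\label{H3}
 \lim_{\eps\to0}\eps^{-3}h(\tau,0)=\int\frac{W(u)\,du}{(\tau-u)^{3k}}
 =\sum_{j\ge0}\binom{3k+j-1}{j}\tau^{-3k-j}\int u^jW\,du,
\end{equation}
where
\begin{equation}\label{W}
 W=W[a]=\sum_n2^nP(-n)\,\frac{(3k-1)!}{n!}\,(-\pa_u)^{n-3k+1}c_n .
\end{equation}
The limit is the same if the profile varies with $\eps$ and converges to $a$ within a family as in Proposition \ref{P3}. Since $c_{3k-1}=kM_2a^{(l)}$, we have $\int W du=\Gamma_l$.

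\begin{lemma}\label{L}
Let $K$ be a compact set of profiles in a finite-dimensional space. Suppose that for each $a\in K$ one of the moments $\int u^jW[a]\,du$, $0\le j\le n$, is nonzero. Then for all small $\eps$ and all $a\in K$, \eqref{power} holds with $C_p\ne0$ for some $p\le3k+n$.
\end{lemma}

\begin{proof}
Otherwise $C_{3k}=\dots=C_{3k+n}=0$ along sequences $\eps_i\to0$, $a_i\to a\in K$. Applying Proposition \ref{P2} $n+1$ times, we get $|h(\tau,0)|\lesssim\eps_i^3\tau^{-3k-n-1}$ for $\tau\ge v_0$, uniformly in $i$. By \eqref{H3}, the moments of $W[a]$ up to order $n$ vanish. This is a contradiction.
\end{proof}

\subsection{Exceptional decay rates}

\textit{Proof of Theorem \ref{T2}(b).} First choose a profile $b$ with $\Gamma_l[b]\ne0$. For $k=1$ any nonzero $b\ge0$ will do. For $k\ge2$, $\Gamma_l[b]$ is a nonzero multiple of $\int(b^{(k)})^2b^{(k-2)}$. Take $b=b_0+\lambda b_1$ with $b_1\not\equiv0$ and $b_0^{(k-2)}=1$ near the support of $b_1$. The coefficient of $\lambda^2$ in the integral is $\int(b_1^{(k)})^2>0$, so some $\lambda$ works.

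Let $n=p-3k$. For $\xi$ in the unit sphere $\mathbb S^n\subset\mathbb R^{n+1}$ and large $L$ put
\[
 a_\xi(u)=\sum_{i=0}^n\xi_i\,b(u-iL).
\]
The bumps interact in \eqref{W} only through the constants which later bumps add to $M_2$. Hence $W[a_\xi]=\sum_iW_{i,\xi}(u-iL)$, where $W_{i,\xi}$ is supported in the support of $b$, is continuous in $\xi$ and does not depend on $L$. Let $w_i=\int W_{i,\xi}$. For the last $i$ with $\xi_i\ne0$ we have $w_i=\xi_i^3\,\Gamma_l[b]\ne0$. So the vector $(w_i)$ is bounded away from zero on $\mathbb S^n$. Now
\[
 L^{-j}\int u^jW[a_\xi]\,du=\sum_{i=0}^ni^jw_i+\Ocal(L^{-1}),\qquad0\le j\le n,
\]
and the Vandermonde matrix $(i^j)$ is invertible. For a fixed large $L$ these moments therefore never vanish simultaneously, and this property is invariant under translations of $u$. We fix $\eps$ so small that Lemma \ref{L} applies to $K=\{a_\xi\}$.

It remains to find $\xi$ with $C_{3k}=\dots=C_{p-1}=0$. Put $Z_0=\mathbb S^n$ and $Z_{j+1}=\{\xi\in Z_j:C_{3k+j}=0\}$. By \eqref{Hp1}, $C_{3k+j}$ is the uniform limit on $Z_j$ of the odd continuous functions $\xi\mapsto u^{3k+j}h(u,0)$ as $u\to\infty$. So, by induction, $Z_j$ is closed and symmetric and $C_{3k+j}$ is odd and continuous on it. Extend $C_{3k+j}$ to $\mathbb S^n$ by Tietze's theorem and take the odd part, which is still an extension. By the Borsuk--Ulam theorem the $n$ extensions with $j<n$ have a common zero. It lies successively in $Z_1,\dots,Z_n$, and there $C_p\ne0$ by Lemma \ref{L}. \qed

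\medskip
\textit{Proof of Theorem \ref{T2}(c).} A nonzero continuous function of compact support has a nonzero moment. By Lemma \ref{L} it suffices to show that $W[a]=0$ implies $a=0$.

For $d=3$ we have $c_2=M_2a$ and $c_3=-\frac12\kappa a^3$, so that
\begin{equation}\label{W3}
 W=-4a\,(M_2+2\kappa aa').
\end{equation}
If $W=0$, then $\kappa(a^2)'=-M_2\le0$ on each component of $\{a\ne0\}$. But $a$ vanishes at the left endpoint of such a component. Hence there is none.

For $d=5$ we have $\theta\phi_1=-2a'r^{-2}-3ar^{-3}$ and
\[
 \bar g_2=-M_2r^{-3}+\kappa\big(3a'^2r^{-4}+\tfrac{18}5aa'r^{-5}+\tfrac32a^2r^{-6}\big).
\]
Therefore
\[
 c_5=2M_2a',\quad c_6=3M_2a-6\kappa a'^3,\quad c_7=-\tfrac{81}5\kappa aa'^2,\quad
 c_8=-\tfrac{69}5\kappa a^2a',\quad c_9=-\tfrac92\kappa a^3 .
\]
With $M_2'=-2\kappa a''^2$, formula \eqref{W} becomes
\begin{align}
 W&=\tfrac{16}3\Big[6c_5-4c_6'+\tfrac{40}{21}c_7''-\tfrac57c_8'''+\tfrac29c_9''''\Big]\nonumber\\
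 &=\tfrac{16}3\kappa\Big[24aa''^2+72a'^2a''-\tfrac{216}7(aa'^2)''+\tfrac{16}7(a^3)''''\Big]
 =\tfrac{128}7\kappa\,a\,Q,\label{W5}
\end{align}
where $Q=a''^2-2a'a'''+2aa''''$. If $W=0$, then $Q$ vanishes on the support of $a$ by continuity, and it vanishes trivially elsewhere. Since $\int Q=5\int a''^2$, we get $a=0$. \qed

\medskip
For $d\ge7$ the conclusion of (c) holds for every profile with $W[a]\not\equiv0$. We have not proved that this covers all nonzero profiles. Note also that the threshold for $\eps$ in (c) depends on the profile.

As a check, which plays no role in the proofs, one can compare \eqref{H3} with the fits $\dot\phi=At^{-\gamma}\exp(B/t+C/t^2)$ published by BCR for $a\propto e^{-u^2}$. Gaussian integrals of \eqref{W3} give $B=-\frac{16}3\sqrt{2/(3\pi)}\approx-2.457$, and those of \eqref{W5} give $B=0$, $C=\frac23$. At the smallest amplitude, their Tables I and II list $B=-2.454$ for $d=3$, and $B=0.0005$, $C=0.650$ for $d=5$.

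\section{Estimates}\label{sec:est}

\subsection{Basic bounds}

In this subsection $h$ is any function which vanishes at $r=\infty$ and obeys \eqref{disp}. We define $\phi$, $g$, $\bar g$ and $S$ from it by \eqref{poisson}, \eqref{metric} and \eqref{transport}.

The inverse of $\theta+m$, $m>0$, is the average
\[
 A_mf(u,r)=\int_0^1s^{m-1}f(u,sr)\,ds=r^{-m}\int_0^r\rho^{m-1}f(u,\rho)\,d\rho .
\]
It commutes with $\theta$ and satisfies
\begin{equation}\label{avg}
 A_mv^{-q}\lesssim v^{-q}\quad(0\le q<m),\qquad A_mv^{-q}\lesssim u^{m-q}v^{-m}\quad(q>m).
\end{equation}
We will use two facts throughout.

(i) For $0\le i\le k$, $\theta^i\phi$ is a linear combination of $h,A_kh,\dots,A_{2k-1}h$. This is the partial fraction decomposition of $z^i/P(z)$. The same formula expresses $\theta^{i+1}\phi$ through $\theta h$.

(ii) $\theta^j\bar g=(2k-1)A_{2k-1}\theta^jg$. For $j\ge1$, $\theta^jg$ equals $g$ times a polynomial in $\theta\phi,\dots,\theta^j\phi$ whose terms all have degree at least two.

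From \eqref{disp}, (i) and $u+2sr\ge sv$ we get
\begin{equation}\label{b1}
 |h|\lesssim Ev^{-\delta},\qquad|\theta^i\phi|\lesssim E\,r\,v^{-1-\delta}\quad(1\le i\le k+1).
\end{equation}
Since $\log g=-\kappa\int_r^\infty(\theta\phi)^2d\rho/\rho$, the function $g$ increases with $r$, and there is $c>0$ with
\begin{equation}\label{b2}
 c\le g(u,0)\le\bar g\le g\le1,\qquad1-\bar g\lesssim E^2 .
\end{equation}
Then (ii) gives, for $1\le j\le k+1$,
\begin{equation}\label{b3}
 |\theta^j\bar g|\lesssim E^2r^2v^{-2-2\delta},\qquad|S|+r|\pa_rS|\lesssim E^3r^2v^{-3-3\delta}.
\end{equation}

Along an ingoing ray $dr/du\le-c/2$ and $dv/du=1-\bar g\ge0$. So the ray through $(u,r)$ comes from the cone $u=1$ and reaches the centre at a time $\tau=\tau(u,r)$ with
\begin{equation}\label{ray}
 v\le\tau\le v/c .
\end{equation}
In particular $v$ is comparable with $\tau$ on the whole ray. Integration along a ray therefore costs at most one power of $v$.

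\subsection{Optimal decay}

We prove Proposition \ref{P1}. Suppose that $|h|\lesssim Ev^{-q}$, as is the case for $q=\delta$. We improve $q$ by integrating \eqref{transport} from $u=1$. The data contribute only for bounded $v$.

If $q<k-\frac12$, then $|\theta^i\phi|\lesssim Ev^{-q}$ and $|\theta^j\bar g|\lesssim E^2v^{-2q}$ for $1\le i,j\le k$, by \eqref{avg}. Using \eqref{b1} for the factor $\theta^i\phi/r$, we get $|S|\lesssim E^3v^{-2q-1-\delta}$. So $q$ can be replaced by $2q+\delta$. We are free to lower $q$, and $2(k-\frac12)+\delta>k$. Hence finitely many steps lead to some $q>k$.

If $q>k$, then \eqref{avg} gives successively
\[
 |\theta^i\phi|\lesssim Eu^{k-q}v^{-k},\qquad|\theta^jg|\lesssim E^2u^{2k-2q}v^{-2k},\qquad
 |\theta^j\bar g|\lesssim E^2u^{2k-1-2q}v^{1-2k}.
\]
For $r\ge u$ this yields $|S|\lesssim E^3u^{3k-1-3q}v^{-3k}$, where the power of $u$ is integrable. For $r\le u$ we use \eqref{b1} again and get $|S|\lesssim E^3v^{-2q-1}$. Thus along any ray
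\begin{equation}\label{intS}
 \int|S|\,du\lesssim E^3\tau^{-\min(3k,2q)} .
\end{equation}
Two such steps give $|h|\lesssim Ev^{-3k}$.

Now $r^mA_mh$ converges as $r\to\infty$ for $m\le2k-1$, so only $A_kh$ contributes to the limit of $r^k\theta^i\phi$. Its coefficient in (i) is $(-k)^i$ times its coefficient for $i=0$, and \eqref{poisson} gives the value of $\Phi$. Next, $\theta^j(g-1)=\Ocal(r^{-2k})$ for $0\le j\le k$, so that
\[
 r^{2k-1}(1-\bar g)\to(2k-1)\int_0^\infty r^{2k-2}(1-g)\,dr=\int_0^\infty r^{2k-2}\,\theta g\,dr=M .
\]
The remaining limits in \eqref{lead} follow from $\theta^{j+1}\bar g=(2k-1)\theta^j(g-\bar g)$. \qed

\subsection{Asymptotic expansion}

We prove Proposition \ref{P2}. Integrating \eqref{transport} up to the centre gives
\begin{equation}\label{back}
 h(u,r)=h(\tau,0)-J(u,r),\qquad J=\int_u^\tau S\,du',
\end{equation}
and $|h(\tau,0)|\lesssim Ev^{-p}$ by \eqref{Hp}. We will expand $J$ in powers of $1/v$.

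Write $f\in\Ecal^q_N$ if
\[
 u^qf=\sum_{j<N}f_j(u)\,(u/v)^j+\Ocal\big((u/v)^N\big)
\]
with bounded $f_j$. For $r\le u$ this only says $|f|\lesssim u^{-q}$. For $r\ge u$ one may use $u/r$ instead of $u/v$. Clearly $\Ecal^q_N\Ecal^{q'}_N\subset\Ecal^{q+q'}_N$.

Moreover, $A_mf\in\Ecal^q_N$ if $f\in\Ecal^q_N$, $m<N$, and the expansion of $f$ in $u/r$ has no term of order $m$. To see this for $r\geq u$, split the integral at $\rho=u$. Integrate the polynomial part over $[u,r]$ term by term, and write the integral of the remainder as $\int_u^\infty-\int_r^\infty$.

We claim that, for $3k\le N\le p$,
\begin{equation}\label{claim}
 h/E\in\Ecal^p_N\quad\Longrightarrow\quad J/E^3\in\Ecal^{2p}_{N+1}.
\end{equation}

\textit{The source.} As $h=\Ocal(r^{-3k})$, fact (i) gives $\theta^i\phi/E\in\Ecal^p_N$ for $i\le k$. Termwise integration of $\log g$ for $r\ge u$, together with \eqref{b2}, gives $g\in\Ecal^0_N$. As $\theta^j(g-1)=\Ocal(r^{-2k})$, fact (ii) gives $\bar g\in\Ecal^0_N$ and $\theta^j\bar g/E^2\in\Ecal^{2p}_N$ for $1\le j\le k$. For $r\ge u$ the factor $r^{-1}=u^{-1}(u/r)$ in $S$ raises the order of the expansion by one. For $r\le u$ we have $|S|\lesssim E^3u^{-2p-1}$ by \eqref{b1}. Hence
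\[
 S/E^3\in\Ecal^{2p+1}_{N+1},
\]
and by \eqref{lead} this expansion has no terms of order below $3k$.

\textit{The ray.} Let $V(u')$, $u\le u'\le\tau$, be the value of $v$ on the ray through $(u,r)$, and let $y=u'/v\le1/c$. Say that a function on the ray has order $n$ if it is a polynomial in $y$ up to $\Ocal(y^n)$. The coefficients must be bounded functions of $(u,u')$, $1\le u\le u'<\infty$, independent of $r$. We have
\begin{equation}\label{V}
 \frac Vv=1+\frac1v\int_u^{u'}(1-\bar g)\,du''=1+\Ocal(y),
\end{equation}
so $V/v$ has order $1$. Suppose it has order $n\le N$. Since $V/v\ge1$, the functions $v/V$ and $u'/V=yv/V$ have order $n$ as well, and then so does $\bar g\in\Ecal^0_N$. The integral in \eqref{V} turns a bounded multiple of $(u''/v)^j$ into a bounded multiple of $y^{j+1}$. So $V/v$ has order $n+1$. By induction it has order $N+1$, and therefore on the ray
\[
 S=E^3u'^{-2p-1}\Big[\sum_{j=3k}^N\sigma_j(u,u')\,y^j+\Ocal(y^{N+1})\Big]
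\]
with bounded $\sigma_j$.

We integrate over $u\le u'\le\tau$, noting that $N+1<2p$. The remainder contributes $\Ocal(E^3u^{N+1-2p}v^{-N-1})$. In the other terms we extend the integration to infinity. This costs $\Ocal(E^3v^{-2p})$, which is no larger. Thus \eqref{claim} holds. We also see that the expansion of $J$ begins with $v^{-3k}\int_u^\infty\lim_{r\to\infty}(v^{3k}S)\,du'$, and that
\begin{equation}\label{Jb}
 |J|\lesssim E^3u^{3k-2p}v^{-3k}.
\end{equation}

\textit{The tail.} By \eqref{Hp}, $h/E\in\Ecal^p_{3k}$. If $h/E\in\Ecal^p_N$ with $N<p$, then \eqref{back} and \eqref{claim} give $h/E\in\Ecal^p_{N+1}$, because $v^{-p}\le u^{-p}(u/v)^{N+1}$. So we reach $N=p$ and obtain $J/E^3\in\Ecal^{2p}_{p+1}$.

Now evaluate \eqref{back} on the cone $u=1$, beyond the support of the data. There $h=0$, so
\[
 h(\tau,0)=J(1,r)=\sum_{j=3k}^pJ_jv^{-j}+\Ocal(E^3v^{-p-1}),\qquad J_j=\Ocal(E^3).
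\]
The left side is $\Ocal(v^{-p})$, hence $J_j=0$ for $j<p$. Put $C_p=J_p$; for $p=3k$ this is the stated value. By \eqref{b1} and Proposition \ref{P1},
\[
 1-\bar g\le\kappa\sup_r|\theta\phi|\int_0^\infty|\theta\phi|\,\frac{dr}r\lesssim u^{-3k}.
\]
So $\tau-v=\int_u^\tau(1-\bar g)\,du'$ is bounded on every ray. It follows that $h(\tau,0)=C_p\tau^{-p}+\Ocal(E^3\tau^{-p-1})$ for $\tau\ge v_0$, where $v_0$ is chosen by \eqref{ray} so that these rays miss the support of the data. Inserting this and \eqref{Jb} into \eqref{back} gives \eqref{Hp1}. \qed

\subsection{Global existence for small data}

We prove Proposition \ref{P3}. Let the Cauchy data be supported in $r\le R$. By the local theory of the Einstein equations, for small $\eps$ the solution exists on any prescribed compact region and depends smoothly on $\eps a$ there. Take as $u=1$ the outgoing cone leaving the centre at $t=-2R$. It crosses $t=0$ near $r=2R$ and afterwards stays in the exterior Schwarzschild region, where $\phi=0$. So $h(1,\cdot)$ is supported in $r\le3R$. By the symmetry $\phi\to-\phi$ it is odd in $\eps a$. Hence
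\[
 h(1,\cdot)=\eps h_1(1,\cdot)+\Ocal(\eps^3)\quad\text{in }C^1 .
\]

We solve \eqref{transport} by the iteration used in \cite{Chr} for $k=1$. Fix $\delta$ and let $E\le1$. Given $h$ obeying \eqref{disp}, form $\bar g$ and $S$, and let $\tilde h$ solve $D\tilde h=S$ with the above data. Then
\[
 D\,\pa_r\tilde h=\tfrac12\,\pa_r\bar g\;\pa_r\tilde h+\pa_rS .
\]
By \eqref{b3} and \eqref{ray}, $\tilde h$ vanishes at $r=\infty$ and $|\pa_r\tilde h|\le C(\eps+E^3)v^{-1-\delta}$. With $E=2C\eps$ and $\eps$ small, $\tilde h$ again obeys \eqref{disp}.

Take two such functions $h$, write $\Delta$ for differences, and let $\eta=\sup|\Delta h|$. From (i), (ii) and \eqref{b1} we get, for $1\le i,j\le k$,
\[
 |\Delta\theta^i\phi|\lesssim\eta,\qquad|\Delta g|+|\Delta\bar g|\lesssim E\eta,\qquad
 |\Delta\theta^j\bar g|\lesssim E\eta\,rv^{-1-\delta}.
\]
The equation for $\Delta\tilde h$ therefore has the source $\Delta S+\frac12\Delta\bar g\,\pa_r\tilde h=\Ocal(E^2\eta v^{-1-\delta})$. So $\sup|\Delta\tilde h|\lesssim E^2\eta$, and the map is a contraction. The iterates starting from $h=0$ converge uniformly, and the limit is odd and continuous in the data.

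For smoothness, consider the $C^n$ norms in $r$, $n\ge2$. The operators $A_m$ are bounded in them. If $f(0)=0$, then $\|f/r\|_{C^{n-1}}\lesssim\|f\|_{C^n}$ and $r\pa_r^n(f/r)=\pa_r^nf-n\pa_r^{n-1}(f/r)$. So for $f(0)=\tilde f(0)=0$ the Leibniz rule gives
\[
 \|f\tilde f/r\|_{C^n}\lesssim\|f\|_{C^n}\|\tilde f\|_{C^{n-1}}+\|f\|_{C^{n-1}}\|\tilde f\|_{C^n}.
\]
Both $\pa_r\log g$ and $S$ are sums of such products. Hence $\|\bar g\|_{C^n}+\|S\|_{C^n}\le K_n(1+\|h\|_{C^n})$, with $K_n$ depending only on $\|h\|_{C^{n-1}}$. Differentiate $D\tilde h=S$ $n$ times. Gronwall's inequality and induction on $n$ then bound all iterates in $C^n$ on bounded intervals of $u$. The limit is thus smooth in $r$, solves \eqref{transport} and obeys \eqref{disp}.

If $u$ is replaced by proper time at the centre, all radial integrals run over $[0,r]$, and the equation gives smoothness in time. In the coordinates $(t,r)$ of BCR, their equations (4), (6) and (7), solved order by order in $r$, admit only even powers in $\phi$ and in the metric. So the spacetime is smooth at the centre. By uniqueness for the characteristic problem it continues the Cauchy development.

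Finally, $h_1$ is a compactly supported function of $v$ alone, so
\[
 D(h-\eps h_1)=S-\eps\,(1-\bar g)\,h_1'(v).
\]
The last term and the initial value of $h-\eps h_1$ are $\Ocal(\eps^3)$, and both vanish for large $v$. Together with \eqref{intS} for $q=3k$ this gives \eqref{approx}. \qed

\end{document}
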